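\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\varOmega}
\newcommand{\cOm}{\overline{\varOmega}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Metastability by explicit barriers]
{Metastability for parabolic equations with drift: a proof by explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parabolic equation, metastability, quasi-potential, maximum principle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ishii and Souganidis on parabolic
equations with small diffusion and a drift that attracts the domain to one
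point. Each of its three assertions follows from a single comparison with an
explicit classical super-solution. The barrier for times beyond the exit scale
is an integral of Gaussians along one escape path. The proof uses no large
deviations, no viscosity solutions and no auxiliary boundary value problems.
The same barriers give the semilinear version of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper gives an elementary proof of the metastability, as
$\ep\to0$, of the solution $u^\ep$ of
\begin{equation}\label{eq:pde}
u^\ep_t=L_\ep u^\ep:=\ep\tr[a(x)D^2u^\ep]+b(x)\cdot Du^\ep
\quad\text{in } Q:=\Om\times(0,\infty),
\end{equation}
with the data
\begin{equation}\label{eq:data}
u^\ep=g\quad\text{on }
\partial_{\mathrm p}Q:=(\cOm\times\{0\})\cup(\partial\Om\times(0,\infty)).
\end{equation}
The drift $b$ carries every point of $\cOm$ to an equilibrium $0\in\Om$.
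Informally, $u^\ep$ settles at $g(0)$ and stays there until a time of order
$\e^{m_0/\ep}$, where $m_0$ is the least cost of reaching $\partial\Om$
against the drift. It then moves to the value of $g$ at the cheapest exit.
\smallskip

\noindent This picture is due to Freidlin and Wentzell \cite[Chap.~4]{FW}
(see also Freidlin and Koralov \cite{FK}), who derived it from the large
deviation principle for the diffusion generated by $L_\ep$. The stationary
problem was studied analytically by Devinatz and Friedman \cite{DF}, Kamin
\cite{Ka}, Perthame \cite{Pe}, and Camilli, Cesaroni and Siconolfi \cite{CCS}.
The theorem below is the main result of Ishii and Souganidis \cite{IS1}. They
proved it with viscosity solutions, and treated quasilinear equations in
\cite{IS2}.
\smallskip

\noindent We work under the hypotheses of \cite{IS1}. Let $X(t;x)$ be the
solution of $\dot X=b(X)$ with $X(0;x)=x$, and let
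$B_r:=\{x\in\R^n:|x|<r\}$.
\begin{itemize}
\item[(A1)] The maps $a$ and $b$, with values in the symmetric $n\times n$
matrices and in $\R^n$, are Lipschitz on $\R^n$.
\item[(A2)] $\theta I\le a\le\theta^{-1}I$ on $\R^n$ for some
$\theta\in(0,1)$.
\item[(A3)] $\Om\subset\R^n$ is a bounded connected open set of class $C^1$,
and $0\in\Om$.
\item[(A4)] $X(t;x)\to0$ as $t\to\infty$ for every $x\in\R^n$, and for each
$\delta>0$ there is $r>0$ with $X(t;B_r)\subset B_\delta$ for all $t\ge0$.
\item[(A5)] The outer unit normal $\nu$ satisfies $b\cdot\nu<0$ on
$\partial\Om$.
\end{itemize}
The Hamiltonian and the Lagrangian of the problem are
\[
H(x,p):=a(x)p\cdot p+b(x)\cdot p,\qquad
\Lambda(x,\xi):=\tfrac14a(x)^{-1}(\xi-b(x))\cdot(\xi-b(x)).
\]
A \emph{path} is a Lipschitz map $\gamma:[0,T]\to\R^n$, with any $T>0$, and
its action is $S(\gamma):=\int_0^T\Lambda(\gamma,\dot\gamma)\di t$. The
quasi-potential is
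\[
V(y):=\inf\{S(\gamma):\gamma\text{ is a path in }\cOm
\text{ from }0\text{ to }y\},
\]
and we put
\[
m_0:=\min_{\partial\Om}V,\qquad \varGamma:=\{y\in\partial\Om:V(y)=m_0\}.
\]

\begin{thm}[{\cite[Theorem 1]{IS1}}]\label{thm:main}
Let (A1)--(A5) hold, let $g\in C(\cOm)$, and let
$u^\ep\in C(\overline Q)\cap C^{2,1}(Q)$ solve \eqref{eq:pde},
\eqref{eq:data}. Let $K$ be a compact set, and let $\sigma(\ep)>0$ tend to
$\infty$ as $\ep\to0$.
\begin{enumerate}
\item[(i)] If $K\subset\Om$, $0<\lambda<m_0$ and
$\sigma(\ep)\le\e^{\lambda/\ep}$, then
\[
u^\ep\to g(0)\quad\text{uniformly on }K\times[\sigma(\ep),\e^{\lambda/\ep}].
\]
\item[(ii)] If $K\subset\Om\cup\varGamma$ and $g=g(0)$ on $\varGamma$, then
\[
u^\ep\to g(0)\quad\text{uniformly on }K\times[\sigma(\ep),\infty).
\]
\item[(iii)] If $K\subset\Om\cup\varGamma$, $\lambda>m_0$ and $g$ equals a
constant $g_0$ on $\varGamma$, then
\[
u^\ep\to g_0\quad\text{uniformly on }K\times[\e^{\lambda/\ep},\infty).
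\]
\end{enumerate}
\end{thm}

\noindent The proof gives slightly more: in each case $K$ may contain any
boundary points at which $g$ equals the asserted limit.
\smallskip

\noindent We now describe the argument and the plan of the paper. After a
normalization, it suffices to show that $u^\ep\le o(1)$ whenever the asserted
limit is negative. Let $F$ be the part of $\partial\Om$ where $g\ge0$, and let
$q:=\e^{-\mu/\ep}$. We construct three smooth functions of $x$ alone.
\begin{itemize}
\item If $g(0)<0$, there is a Lyapunov function $\psi\ge g$ with
$L_\ep\psi\le-\psi$ (Section~\ref{sec:qp}).
\item If $V>\mu$ on $F$, there is $E^\ep>0$, large on $F$ and small on $K$,
with $L_\ep E^\ep\le q$ (Section~\ref{sec:small}).
\item If $\mu>m_0$, there is $Z^\ep\ge0$, small everywhere, with
$L_\ep Z^\ep\le-q$ (Section~\ref{sec:large}).
\end{itemize}
In probabilistic terms, $E^\ep+qt$ bounds the probability of exit through $F$
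by time $t$, and $Z^\ep/q$ bounds the mean exit time. In the sum
$E^\ep+Z^\ep$ the terms $\pm q$ cancel, which gives a barrier valid for all
times. The theorem is deduced in Section~\ref{sec:proof} and extended to
semilinear equations in Section~\ref{sec:semi}.
\smallskip

\noindent Two steps account for the brevity of the proof. First, $Z^\ep$ is
given by a formula involving one escape path. In \cite{IS1} the corresponding
estimate comes from solving perturbed Hamilton--Jacobi equations, through
Perron's method, comparison, stability and inf-convolution, and it is followed
by a separate study of the stationary problem. Second, $E^\ep$ is small on all
of $K$, boundary points included. Together with the barrier $\e^{-t}\psi$,
this removes the relaxed limits, the cone barriers at the boundary and the
restarts in time of \cite[Sections 6 and 7]{IS1}. The two ingredients of the
probabilistic proof, the large deviation principle and the decomposition of
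trajectories into cycles, are not needed either.
\smallskip

\noindent Several ideas are borrowed, though we prove what we use. The barrier
$\e^{W/\ep}+qt$ is from \cite[Sections 2 and 3]{IS1}, and so is the way $W$ is
produced: mix $V$ with a Lyapunov function, shift inward and mollify. What we
add there is a truncation of $V$ and a Lyapunov function that separates $K$
from $F$. Formula \eqref{eq:phi} is a classical device of converse Lyapunov
theory \cite{Yo}. The exponential substitution \eqref{eq:exp} is standard
(see \cite{EI}), as is the use of an inequality $L_\ep Z\le-q$ to bound exit
times \cite{Kh}. A Gaussian moving along a path is the analytic counterpart of
the change of measure in the lower bound of \cite{FW}, and integrating it in
time resembles the construction of quasi-modes from wave packets in
semiclassical analysis.
\smallskip

\noindent\emph{Notation and terminology.} Unless stated otherwise, limits are
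taken as $\ep\to0$. Constants $C$ do not depend on $\ep$, and $D$ is the
gradient in $x$. Section numbers of \cite{IS1} refer to the arXiv version. A
\emph{super-solution} is a function $w\in C(\overline Q)\cap C^{2,1}(Q)$ with
$w_t\ge L_\ep w$ in $Q$. The only fact about \eqref{eq:pde} that we use is the
weak maximum principle: a super-solution with $w\ge g$ on
$\partial_{\mathrm p}Q$ satisfies $w\ge u^\ep$ on $\overline Q$.

\section{The quasi-potential and a smooth Lyapunov function}\label{sec:qp}

\noindent We use two standard consequences of (A3). There is
$\rho\in C^1(\R^n)$ with $\Om=\{\rho<0\}$ and $D\rho=|D\rho|\nu\ne0$ on
$\partial\Om$. Also, any $x,y\in\cOm$ are joined in $\cOm$ by an arc of length
at most $C|x-y|$.
\smallskip

\noindent The flow satisfies
\begin{equation}\label{eq:flow}
X(t;\cOm)\subset\Om\ \text{ for }t>0,\qquad
\lim_{t\to\infty}\max_{x\in\cOm}|X(t;x)|=0.
\end{equation}
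The inclusion holds because, by (A5), $\rho(X(t;x))$ has negative derivative
whenever $X(t;x)\in\partial\Om$. For the limit, take $\delta$ and $r$ as in
(A4). The open sets $\{x:X(s;x)\in B_r\}$, $s\ge0$, cover $\cOm$, so finitely
many of them do. After the largest of the corresponding times $s$, every
trajectory from $\cOm$ stays in $B_\delta$.
\smallskip

\noindent Completing the square gives
\begin{equation}\label{eq:dual}
p\cdot\xi\le H(x,p)+\Lambda(x,\xi),\quad
\text{with equality if }\xi=b(x)+2a(x)p.
\end{equation}

\begin{lem}\label{lem:V}
$V(0)=0$, $V\in\Lip(\cOm)$, and $H(x,DV)\le0$ a.e.\ in $\Om$.
\end{lem}

\begin{proof}
By (A4) we have $b(0)=0$, so the constant path gives $V(0)=0$. Concatenating
paths, we get $V(\gamma(T))\le V(\gamma(0))+S(\gamma)$ for every path $\gamma$
in $\cOm$. Applied to the arcs above, run at unit speed, this shows that $V$
is finite and Lipschitz. If $V$ is differentiable at $x\in\Om$, the short
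paths $t\mapsto x+t\xi$ give $DV(x)\cdot\xi\le\Lambda(x,\xi)$ for every
$\xi\in\R^n$. The equality case of \eqref{eq:dual} then yields
$H(x,DV(x))\le0$.
\end{proof}

\noindent The Lyapunov functions used in the paper all come from the next
statement. When only \eqref{eq:lyap} is needed, we take $K=F=\emptyset$.

\begin{prop}\label{prop:psi}
Let $f\in C(\cOm)$ satisfy $f(0)<0$, and let $K\subset\cOm$ and
$F\subset\partial\Om$ be disjoint compact sets, possibly empty. There are
$\psi\in C^2(\cOm)$ and $c\in\R$ such that $\psi<c$ on $K$, $\psi>c$ on $F$,
and
\begin{equation}\label{eq:lyap}
\psi>f\quad\text{and}\quad b\cdot D\psi<-\psi\quad\text{on }\cOm.
\end{equation}
In particular, $L_\ep\psi\le-\psi$ on $\cOm$ for small $\ep$.
\end{prop}

\noindent Its proof relies on a smoothing lemma, which we use again in
Section~\ref{sec:small}.

\begin{lem}\label{lem:smooth}
Let $G\in C(\cOm\times\R^n)$ be convex in its second variable, and let
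$v\in\Lip(\cOm)$ satisfy $G(x,Dv)\le0$ a.e.\ in $\Om$. For every $\delta>0$
there is $\tilde v\in C^2(\cOm)$ with $|\tilde v-v|<\delta$ and
$G(x,D\tilde v)<\delta$ on $\cOm$.
\end{lem}

\begin{proof}
Let $\beta$ be a smooth vector field so close to $b$ that $\beta\cdot D\rho<0$
on $\partial\Om$. As $s\to0$, we have
$\rho(x+s\beta(x))=\rho(x)+s\beta(x)\cdot D\rho(x)+o(s)$ uniformly on $\cOm$.
Hence, for small $s>0$, the map $x\mapsto x+s\beta(x)$ sends $\cOm$ to a
compact subset of $\Om$. Take $h\in(0,s)$ smaller than the distance from this
subset to $\partial\Om$, let $v_h$ be the standard mollification of $v$ of
radius $h$, and set
\[
\tilde v(x):=v_h(x+s\beta(x)).
\]
For $x\in\cOm$, the vector $p:=(Dv_h)(x+s\beta(x))$ is an average of $Dv(y)$
over points $y\in\Om$ with $|y-x|=O(s)$. Since $Dv$ is bounded and $G$ is
uniformly continuous on bounded sets, Jensen's inequality gives
$G(x,p)\le o(1)$ as $s\to0$. Moreover $D\tilde v(x)=p+O(s)$ and
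$\tilde v(x)=v(x)+O(s)$. These estimates are uniform in $x$ and $h$, so it
suffices to take $s$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:psi}]
Choose $\delta>0$ and $f_0\in\Lip(\cOm)$ with $f_0\ge f+3\delta$ and
$f_0(0)<0$. By \eqref{eq:flow}, the set
$K':=\{0\}\cup\bigcup_{t\ge0}X(t;K)$ is compact and disjoint from $F$. For
$N>0$ put $f_N:=f_0+N\dist(\cdot,K')$ and
\begin{equation}\label{eq:phi}
\phi(x):=\sup_{t\ge0}\,\e^tf_N(X(t;x)),\qquad x\in\cOm.
\end{equation}
Since $f_N(0)<0$, the expression under the supremum tends to $-\infty$ as
$t\to\infty$, uniformly in $x$. The supremum may therefore be restricted to a
bounded interval independent of $x$, and so $\phi\in\Lip(\cOm)$. Clearly
$\phi\ge f_N$ and $\e^s\phi(X(s;x))\le\phi(x)$ for $s\ge0$. Differentiating at
$s=0$, we find $b\cdot D\phi+\phi\le0$ a.e.\ in $\Om$.

On $K$ the function $\phi$ does not depend on $N$, while $f_N\to\infty$
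uniformly on $F$ as $N\to\infty$. We may thus fix first $c$ and then $N$ so
that $\phi\le c$ on $K$ and $\phi\ge c+3\delta$ on $F$.
Lemma~\ref{lem:smooth}, with $v=\phi-2\delta$ and
$G(x,p)=b(x)\cdot p+\phi(x)$, gives $\psi\in C^2(\cOm)$ such that
\[
\phi-3\delta<\psi<\phi-\delta\quad\text{and}\quad
b\cdot D\psi<\delta-\phi\quad\text{on }\cOm.
\]
These inequalities imply all the claims.
\end{proof}

\section{A barrier for the smaller time scale}\label{sec:small}

\noindent The Hamiltonian enters through the identity, valid for
$W\in C^2(\cOm)$,
\begin{equation}\label{eq:exp}
L_\ep\e^{W/\ep}=\ep^{-1}\e^{W/\ep}\big(H(x,DW)+\ep\tr[aD^2W]\big).
\end{equation}

\begin{prop}\label{prop:E}
Let $K\subset\cOm$ and $F\subset\partial\Om$ be disjoint compact sets, and let
$\mu>0$ be such that $V>\mu$ on $F$. There are positive functions
$E^\ep\in C^2(\cOm)$ such that $E^\ep\to0$ uniformly on $K$, $E^\ep\to\infty$
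uniformly on $F$ and, for small $\ep$,
\[
L_\ep E^\ep\le\e^{-\mu/\ep}\quad\text{on }\cOm.
\]
\end{prop}

\begin{proof}
Choose $m>\mu$ and $s\in(0,1)$ with $sV\ge m$ on $F$, and set
\[
U:=\min\{sV-m,\,0\}.
\]
Then $U\le0$ on $\cOm$ and $U=0$ on $F$. Since $U(0)=-m$, we have $U<-\mu$ on
some ball $\overline B_r\subset\Om$. Almost everywhere $DU/s$ equals $DV$ or
$0$, so $H(x,DU/s)\le0$ a.e.\ by Lemma~\ref{lem:V}.

Take $\psi$ and $c$ from Proposition~\ref{prop:psi}, for the given $K$ and $F$
and for $f(x)=|x|-r$. Then $b\cdot D\psi<0$ on the compact set
$\cOm\setminus B_r$. Hence, for small $\kappa>0$,
\begin{equation}\label{eq:strict}
H(x,\kappa D\psi)=\kappa\,(b\cdot D\psi+\kappa\,aD\psi\cdot D\psi)<0
\quad\text{on }\cOm\setminus B_r,
\end{equation}
and the function $v:=U+(1-s)\kappa(\psi-c)$ satisfies
\begin{equation}\label{eq:signs}
v<0\ \text{ on }K,\qquad v>0\ \text{ on }F,\qquad
v<-\mu\ \text{ on }\overline B_r.
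\end{equation}
Fix such a $\kappa$. By convexity, a.e.\ in $\Om$,
\[
H(x,Dv)\le sH(x,DU/s)+(1-s)H(x,\kappa D\psi)\le(1-s)H(x,\kappa D\psi).
\]
Apply Lemma~\ref{lem:smooth} with
$G(x,p)=H(x,p)-(1-s)H(x,\kappa D\psi(x))$ and a small $\delta$. As
\eqref{eq:strict} and \eqref{eq:signs} are strict inequalities on compact
sets, we obtain $W\in C^2(\cOm)$ that satisfies \eqref{eq:signs} in place of
$v$, and $H(x,DW)<0$ on $\cOm\setminus B_r$.

The functions $E^\ep:=\e^{W/\ep}$ have the required limits on $K$ and $F$. For
small $\ep$, \eqref{eq:exp} shows that $L_\ep E^\ep<0$ on $\cOm\setminus B_r$
and $L_\ep E^\ep\le C\ep^{-1}\e^{W/\ep}\le\e^{-\mu/\ep}$ on $\overline B_r$.
\end{proof}

\section{A barrier for the larger time scale}\label{sec:large}

\noindent For $\mu>m_0$ there is a path that leaves $\cOm$ with action less
than $\mu$. We turn it into a strict stationary super-solution.

\begin{prop}\label{prop:Z}
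Let $\mu>m_0$. There are nonnegative functions $Z^\ep\in C^2(\cOm)$ such that
$Z^\ep\to0$ uniformly on $\cOm$ and, for small $\ep$,
\[
L_\ep Z^\ep\le-\e^{-\mu/\ep}\quad\text{on }\cOm.
\]
\end{prop}

\begin{proof}
Take a path from $0$ to $\partial\Om$ with action less than $\mu$, and prolong
it at unit speed by a short segment along the outer normal. This gives a path
$\gamma:[0,T]\to\R^n$ with $\gamma(0)=0$, $\gamma(T)\notin\cOm$ and
$S(\gamma)<\mu$. Fix $\delta>0$ so small that the increasing function
\[
A(t):=\delta(1+t)+\int_0^t\Lambda(\gamma,\dot\gamma)\di s
\]
satisfies $A(T)<\mu$. Since $\Lambda$ is continuous and $\dot\gamma$ is
bounded, there is $d\in(0,\dist(\gamma(T),\cOm))$ such that, for a.e.\ $t$,
\[
\Lambda(x,\dot\gamma(t))\le\Lambda(\gamma(t),\dot\gamma(t))+\delta/2
\quad\text{if }|x-\gamma(t)|\le d.
\]
With $k:=(\mu+1)/d^2$, define
\[
\varPhi(x,t):=A(t)-k|x-\gamma(t)|^2,\qquad
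J^\ep(x):=\int_0^T\e^{\varPhi(x,t)/\ep}\di t.
\]
The function $J^\ep$ is smooth, and $0<J^\ep\le T\e^{A(T)/\ep}$.

By \eqref{eq:exp}, for $x\in\cOm$ and a.e.\ $t$,
\begin{equation}\label{eq:gauss}
(\partial_t+L_\ep)\e^{\varPhi/\ep}
=\ep^{-1}\e^{\varPhi/\ep}\big(\varPhi_t+H(x,D\varPhi)-2k\ep\tr a\big).
\end{equation}
Where $|x-\gamma(t)|\le d$, inequality \eqref{eq:dual} gives
\begin{equation}\label{eq:margin}
\varPhi_t+H(x,D\varPhi)=\dot A-D\varPhi\cdot\dot\gamma+H(x,D\varPhi)
\ge\dot A-\Lambda(x,\dot\gamma)\ge\delta/2,
\end{equation}
so the right side of \eqref{eq:gauss} is nonnegative for small $\ep$. Where
$|x-\gamma(t)|>d$, we have $\varPhi\le-1$, so the right side is at least
$-C\ep^{-1}\e^{-1/\ep}$. Note also that $\varPhi(\cdot,T)\le-1$ on $\cOm$, by
the choice of $d$. Since $\varPhi$ is Lipschitz in $t$, we may integrate
\eqref{eq:gauss} over $[0,T]$. For small $\ep$ and all $x\in\cOm$, we get
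\begin{equation}\label{eq:J}
L_\ep J^\ep(x)\ge\e^{\varPhi(x,0)/\ep}-(1+CT\ep^{-1})\e^{-1/\ep}
\ge\e^{(\delta-k|x|^2)/\ep}-1.
\end{equation}

Thus $L_\ep J^\ep$ is large near the origin, and a Lyapunov function will take
care of the rest of $\cOm$. Define $r>0$ by $kr^2=\delta/2$, and take $\psi$
from Proposition~\ref{prop:psi} with $f(x)=3|x|/r-1$. For small $\ep$ we have
$L_\ep\psi\le-\psi<-f$, and hence
\[
L_\ep(\psi-J^\ep)\le2-3|x|/r-\e^{(\delta-k|x|^2)/\ep}\le-1
\quad\text{on }\cOm.
\]
The last inequality is clear for $|x|\ge r$, and for $|x|<r$ it holds once
$\e^{\delta/(2\ep)}\ge3$. Since $\psi>-1$ and $A(T)<\mu$, the functions
\[
Z^\ep:=\e^{-\mu/\ep}\big(1+\psi+T\e^{A(T)/\ep}-J^\ep\big)
\]
have the stated properties.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the three assertions together. Let $\ell$ be the asserted limit and
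$I_\ep$ the corresponding time interval. Of the compact set $K\subset\cOm$ we
use only that $g=\ell$ on $K\cap\partial\Om$. It is enough to prove that
\begin{equation}\label{eq:goal}
\ell<0\quad\text{implies}\quad
\limsup_{\ep\to0}\ \sup_{K\times I_\ep}u^\ep\le0,
\end{equation}
because we can then apply this to the solutions $\pm(u^\ep-\ell)-\delta$ for
every $\delta>0$.

Assume $\ell<0$. The compact set $F:=\{y\in\partial\Om:g(y)\ge0\}$ is disjoint
from $K$. In case (i), choose $\mu\in(\lambda,m_0)$. In cases (ii) and (iii),
$F$ is also disjoint from $\varGamma$, so we can choose $\mu>m_0$ with $V>\mu$
on $F$; in case (iii) we also require $\mu<\lambda$. Put $q:=\e^{-\mu/\ep}$.

Proposition~\ref{prop:E} provides $E^\ep$ in all three cases, and
Proposition~\ref{prop:Z} provides $Z^\ep$ in cases (ii) and (iii). In cases
(i) and (ii) we have $g(0)=\ell<0$, so Proposition~\ref{prop:psi} applies to
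$f=\max\{g,-\dist(\cdot,\partial\Om)\}$. It provides $\psi$ with $\psi\ge g$
on $\cOm$, $\psi\ge0$ on $\partial\Om$, and $L_\ep\psi\le-\psi$ for small
$\ep$. Set
\begin{equation}\label{eq:w}
w^\ep:=
\begin{cases}
(E^\ep+qt)+\e^{-t}\psi&\text{in case (i)},\\[2pt]
(E^\ep+Z^\ep)+\e^{-t}\psi&\text{in case (ii)},\\[2pt]
(E^\ep+Z^\ep)+\|g\|_\infty\,\e^{-qt/2}(1+Z^\ep)&\text{in case (iii)}.
\end{cases}
\end{equation}

Let $\ep$ be small. By the three propositions, $E^\ep+qt$, $E^\ep+Z^\ep$ and
$\e^{-t}\psi$ are super-solutions. So is the last term in case (iii), since
$Z^\ep\le1$ gives
\[
(\partial_t-L_\ep)\big[\e^{-qt/2}(1+Z^\ep)\big]
\ge\e^{-qt/2}\Big(q-\frac q2(1+Z^\ep)\Big)\ge0.
\]
Hence $w^\ep$ is a super-solution. At $t=0$ the first summand in \eqref{eq:w}
is positive and the second is at least $g$. On $\partial\Om$ we have
$w^\ep\ge E^\ep\ge g$, because $E^\ep\ge\|g\|_\infty$ on $F$ and $g<0$ on
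$\partial\Om\setminus F$. The maximum principle yields $u^\ep\le w^\ep$ on
$\overline Q$.

Finally, $w^\ep\to0$ uniformly on $K\times I_\ep$. Indeed, $E^\ep$ and $Z^\ep$
tend to $0$ uniformly on $K$, and for $t\in I_\ep$ we have
$\e^{-t}\le\e^{-\sigma(\ep)}\to0$ in cases (i) and (ii),
$qt\le\e^{(\lambda-\mu)/\ep}\to0$ in case (i), and
$qt\ge\e^{(\lambda-\mu)/\ep}\to\infty$ in case (iii). This proves
\eqref{eq:goal}.
\end{proof}

\section{The semilinear equation}\label{sec:semi}

\noindent In \cite[Section 8]{IS1} the theorem is extended to
\begin{equation}\label{eq:semi}
u^\ep_t=L_\ep u^\ep+f_\ep(x,u^\ep,Du^\ep)\quad\text{in }Q,
\end{equation}
where $f_\ep$ is continuous, $|f_\ep(x,u,p)|\le M(\ep)|p|$ and $M(\ep)\to0$.
Since the barriers \eqref{eq:w} are smooth, they cover this case too. We do
not address the existence of solutions, and we do not need the monotonicity of
$f_\ep$ in $u$ that is assumed in \cite{IS1}.

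\begin{thm}
Let (A1)--(A5) hold, let $g\in C(\cOm)$, and let $f_\ep$ be as above. Then
(i)--(iii) of Theorem~\ref{thm:main} are true for any viscosity solutions
$u^\ep\in C(\overline Q)$ of \eqref{eq:semi} that satisfy \eqref{eq:data}.
\end{thm}

\begin{proof}
Let $L^+_\ep\phi:=L_\ep\phi+M(\ep)|D\phi|$. The functions
$\pm(u^\ep-\ell)-\delta$ are viscosity sub-solutions of $u_t=L^+_\ep u$, so it
suffices to prove \eqref{eq:goal} when $u^\ep$ is such a sub-solution.

The three propositions hold with $L_\ep^+$ in place of $L_\ep$. In
Proposition~\ref{prop:psi}, the extra term $M(\ep)|D\psi|$ is absorbed by the
strict inequality \eqref{eq:lyap}. In Proposition~\ref{prop:E}, the bracket in
\eqref{eq:exp} gains the term $M(\ep)|DW|$, which tends to $0$ uniformly. In
Proposition~\ref{prop:Z} we have
\[
|DJ^\ep|\le\ep^{-1}\int_0^T|D\varPhi|\,\e^{\varPhi/\ep}\di t,
\]
and the margin in \eqref{eq:margin} allows us to subtract $M(\ep)|D\varPhi|$
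from the bracket in \eqref{eq:gauss}. Hence \eqref{eq:J} holds for
$L_\ep J^\ep-M(\ep)|DJ^\ep|=-L_\ep^+(-J^\ep)$. The remaining steps only add
functions and multiply them by nonnegative factors independent of $x$. As
$L_\ep^+$ is subadditive and positively homogeneous, they give
$w^\ep_t\ge L_\ep^+w^\ep$ in $Q$ for small $\ep$.

As before, $w^\ep\ge u^\ep$ on $\partial_{\mathrm p}Q$. If $u^\ep>w^\ep$
somewhere, then for suitable $\tau,\eta>0$ the function
$u^\ep-w^\ep-\eta/(\tau-t)$ has a positive maximum over $\cOm\times[0,\tau)$,
necessarily at a point of $Q$. There the definition of a viscosity
sub-solution gives $w^\ep_t+\eta/(\tau-t)^2\le L_\ep^+w^\ep$, a contradiction.
Thus $u^\ep\le w^\ep$, and \eqref{eq:goal} follows.
\end{proof}

\end{document}
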